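\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open Problem}

\begin{document}
\title{A formula for short $k$-radius sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94A55, 05B40}

\begin{abstract}
A sequence over an alphabet of $n$ symbols is a $k$-radius sequence if every two
symbols appear somewhere in it at most $k$ places apart. Write $f_k(n)$ for the
least length of such a sequence. Blackburn and McKee proved that
$f_k(n)=\frac1k\binom n2+O(n^2/\log n)$ for those $k$ that admit a certain tiling
of $\bZ^{\pi(k)}$. We give a half-page proof of this estimate that works for every
$k$ and has error term $O(n\log n)$. The sequence is written down from a single
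quadratic polynomial, and checking it amounts to solving one linear congruence.
A separate argument reduces the error term to $O(n)$, which is the best possible
order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix a positive integer $k$. We say that a finite sequence \emph{covers} a pair of
distinct symbols if the two symbols occupy positions at most $k$ apart somewhere
in it. A sequence over $\{0,1,\ldots,n-1\}$ that covers all pairs is an $n$-ary
\emph{$k$-radius sequence}, and $f_k(n)$ denotes the least length of one. For
instance, the sequence
\[
0,\,1,\,2,\,3,\,0
\]
shows that $f_2(4)\le 5$. Jaromczyk and Lonc~\cite{JL} arrived at the definition
when scheduling pairwise computations on $n$ large objects in a first-in
first-out cache with room for $k+1$ of them.

Ghosh~\cite{Ghosh} had found $f_1(n)$ exactly, and the leading term of $f_2(n)$
was obtained in~\cite{JL}. For general $k$, the main theorem of Blackburn and
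McKee~\cite[Theorem~6.2]{BM} states that
\begin{equation}\label{E:BM}
f_k(n)=\frac1k\binom n2+O(n^2/\log n),
\end{equation}
provided that $\bZ^{\pi(k)}$ can be tiled by translates of the set of exponent
vectors in the prime factorisations of $1,2,\ldots,k$. Their proof uses lattice
basis reduction, a volume estimate and Harman's theorem on primes in short
intervals.

Later work removed the tiling hypothesis. Blackburn~\cite{Blackburn} obtained the
error term $o(n^2)$ for every $k$ from the Frankl--R\"odl theorem. Jaromczyk, Lonc
and Truszczy\'nski~\cite{JLT} obtained $O(n^{1+\epsilon})$ by a recursive
construction. D\k{e}bski, Lonc and Rz\k{a}\.zewski~\cite{DLR} reached $O(n\log n)$
in a study of colourings of circulant graphs; see also the account
in~\cite[\S1.2]{DLRbip}. Zhang and Ge~\cite{ZG} showed that the error is $O(n)$ for
infinitely many~$n$, in support of a conjecture of Bondy, Lonc and
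Rz\k{a}\.zewski~\cite{BLR}.

Our purpose is to give a very short proof that
\begin{equation}\label{E:main}
f_k(n)=\frac1k\binom n2+O(n\log n)
\end{equation}
for every $k$ (Theorem~\ref{thm:main}). This contains~\eqref{E:BM} at full
strength. The proof quotes no earlier result, and it needs no primes, graph
decompositions, probability or recursion. With a little more work we then replace
$O(n\log n)$ by $O(n)$ for all $k$ and $n$ (Theorem~\ref{thm:linear}). We have not
seen this last statement proved elsewhere.

The closest earlier argument that we know is that of~\cite{JLT}, and we owe two
ideas to it. One is to step cyclically through $2k+1$ classes of symbols, so that
each pair of classes is served by exactly one of the distances $1,\ldots,k$. The
other is to give the classes a size with no small prime factor. In~\cite{JLT} the
pairs between classes are covered by arithmetic progressions. These split into
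cycles of varying lengths, which are counted by a sum of greatest common divisors
and estimated by Wigert's bound for the divisor function. Leftover symbols are
then treated separately, the construction is repeated inside each class, and the
resulting recurrence is solved. Two changes remove all of these steps. First, we
use the translates of one quadratic sequence, so there are no cycles to count.
Second, we sort pairs by the power of $2k+1$ dividing their difference and give
each power its own modulus. The moduli need not be related to each other, so the
recursion disappears.

Quadratic polynomials are a familiar source of evenly spread differences in design
theory, and we do not claim that device as new. We have not been able to consult
the full texts of \cite{BLR,DLR,ZG}; our comparison of methods is
with~\cite{Blackburn,BM,JLT}.

The paper is arranged as follows. Section~\ref{sec:preliminaries} fixes notation
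and records the standard lower bound. Section~\ref{sec:construction} gives the
construction and completes the proof of~\eqref{E:main}. A reader interested only
in~\eqref{E:BM} may stop there. Section~\ref{sec:linear} establishes the linear
error term, and Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $n\ge2$, implied constants depend only on $k$, and
\[
m=2k+1,\qquad P(t)=t+m\binom t2 .
\]
We represent the elements of $\bZ_N$ by $0,1,\ldots,N-1$. The following count is
well known; see \cite{JL,DLRbip}.

\begin{lemma}\label{lem:lower}
We have $f_k(n)\ge n\lceil (n-1)/(2k)\rceil\ge\frac1k\binom n2$.
\end{lemma}
\begin{proof}
Each of the $n$ symbols has to meet $n-1$ others, and one occurrence meets at most
$2k$ of them.
\end{proof}

\section{A construction}\label{sec:construction}

\begin{lemma}\label{lem:quadratic}
Let $q$ be a positive integer coprime to $k!$, and let $z$ be an integer not
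divisible by $m$. After replacing $z$ by $-z$ if necessary, there exists
$j\in\{1,\ldots,k\}$ such that
\[
P(t+j)-P(t)\equiv z \pmod{mq}
\]
for all $t$ in some residue class modulo $q$.
\end{lemma}
\begin{proof}
The non-zero residues modulo $m$ are $\pm1,\ldots,\pm k$, so we may suppose that
$z=j+mu$ with $1\le j\le k$ and $u\in\bZ$. Since
$P(t+j)-P(t)=j+m\bigl(jt+\binom j2\bigr)$, we need
$jt+\binom j2\equiv u\pmod q$. This can be solved for $t$ because $j$ is coprime
to~$q$.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed positive integer $k$,
\[
f_k(n)=\frac1k\binom n2+O(n\log n).
\]
\end{theorem}
\begin{proof}
Let $d$ run over the powers $1,m,m^2,\ldots$ that are less than $n$. Let $q_d$ be
the least integer with $q_d\ge n/(md)$ and $q_d\equiv1\pmod{k!}$, and put
$N_d=mdq_d$, so that $N_d\ge n$. For every $d$ and every $a\in\bZ_{N_d}$, write down
the word
\begin{equation}\label{E:word}
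\bigl(a+dP(t)\bmod N_d\bigr)_{0\le t<q_d+k}.
\end{equation}
Concatenate these words, and erase all terms larger than $n-1$. Erasing never moves
the remaining terms further apart.

We check that any distinct $x,y\in\{0,\ldots,n-1\}$ are covered. Let $d$ be the
largest power of $m$ dividing $y-x$, and note that $d<n$. Apply
Lemma~\ref{lem:quadratic} with $q=q_d$ and $z=(y-x)/d$. After exchanging $x$ and
$y$ if necessary, we get $1\le j\le k$ and $0\le t<q_d$ with
\[
dP(t+j)-dP(t)\equiv y-x\pmod{N_d}.
\]
So the word~\eqref{E:word} with $a\equiv x-dP(t)$ has $x$ in position $t$ and $y$
in position $t+j$.

As $q_d=n/(md)+O(1)$ and $d<n$, the words belonging to $d$ have total length
$mdq_d(q_d+k)=n^2/(md)+O(n)$. There are $O(\log n)$ values of $d$, and therefore
\[
f_k(n)\le n^2\Bigl(\frac1m+\frac1{m^2}+\cdots\Bigr)+O(n\log n)
=\frac{n^2}{2k}+O(n\log n).
\]
Lemma~\ref{lem:lower} supplies the matching lower bound.
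\end{proof}

As an illustration, take $k=2$ and $n=15$. For $d=1$ we have $q_1=3$, and the words
are the translates of $0,1,7,3,4$ modulo $15$. The differences at distance $1$ are
$1,6,11$ and those at distance $2$ are $7,2,12$. Up to sign, these are all the
residues not divisible by $5$. The remaining pairs are covered at $d=5$, by the
translates of $0,5,10$ modulo $25$.

\section{A linear error term}\label{sec:linear}

This section is not needed for the proof of~\eqref{E:BM}. In
Theorem~\ref{thm:main}, each power of $m$ wastes $O(n)$ terms in two ways: every
word has $k$ extra terms, and the modulus is rounded up. We reduce the first loss
by using fewer and longer words, with the help of a maximal-period linear recurring
sequence (see Zierler~\cite{Zierler}). We reduce the second by inserting the words
into the recursion of~\cite{JLT} and sharing the leftover symbols among all the
classes, as is commonly done when filling in the groups of a design.

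\begin{lemma}\label{lem:classes}
Let $Q>k$ be a prime power, let $s$ be a positive integer coprime to
$k!\,(Q^2-1)$, and put $q=Qs$. Given $m$ disjoint classes of $q$ symbols each,
there is a sequence of length $mq^2+2kms$ that covers every pair of symbols from
different classes.
\end{lemma}
\begin{proof}
Let $\theta$ generate $\bF_{Q^2}^*$, let $\lambda:\bF_{Q^2}\to\bF_Q$ be a non-zero
$\bF_Q$-linear map, and put $c_t=\lambda(\theta^t)$. Suppose that $1\le j\le k$.
Then $Q+1$ does not divide $j$, so $\theta^j\notin\bF_Q$. Hence for $w\ne0$ the
elements $w$ and $\theta^jw$ form a basis of $\bF_{Q^2}$ over $\bF_Q$, and
$\lambda$ cannot vanish on both. The linear map
$w\mapsto\bigl(\lambda(w),\lambda(\theta^jw)\bigr)$ is therefore a bijection onto
$\bF_Q\times\bF_Q$. It follows that each pair $(\xi,\eta)\ne(0,0)$ equals
$(c_t,c_{t+j})$ for all $t$ in some residue class modulo $Q^2-1$.

Identify the symbols with $\bZ_{ms}\times\bF_Q$, the class of a symbol being its
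first coordinate modulo $m$. For each $a\in\bZ_{ms}$ take the two words
\[
\bigl((a+P(t),\,c_t)\bigr)_{0\le t<s(Q^2-1)+k}
\qquad\text{and}\qquad
\bigl((a+P(t),\,0)\bigr)_{0\le t<s+k}.
\]
The concatenation of all these words has length $ms(sQ^2+2k)=mq^2+2kms$.

Let $(x,\xi)$ and $(y,\eta)$ lie in different classes. By
Lemma~\ref{lem:quadratic}, after exchanging the two symbols if necessary, there is
$j\in\{1,\ldots,k\}$ such that $P(t+j)-P(t)\equiv y-x\pmod{ms}$ for all $t$ in some
residue class modulo $s$. If $(\xi,\eta)\ne(0,0)$, the Chinese Remainder Theorem
gives such a $t$ with $0\le t<s(Q^2-1)$ and $(c_t,c_{t+j})=(\xi,\eta)$. The first
word with $a\equiv x-P(t)$ then covers our pair. If $\xi=\eta=0$, take such a $t$
with $0\le t<s$, and use the second word with $a\equiv x-P(t)$.
\end{proof}

\begin{theorem}\label{thm:linear}
For every fixed positive integer $k$,
\[
f_k(n)=\frac1k\binom n2+O(n).
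\]
\end{theorem}
\begin{proof}
Put $e(n)=f_k(n)-\frac1k\binom n2$. By Lemma~\ref{lem:lower}, it is enough to bound
$e(n)$ from above.

Suppose that $n$ is large. Let $Q$ be the power of $2$ with
$n^{1/7}\le Q<2n^{1/7}$, and let $s$ be the largest integer with $s\le n/(mQ)$ and
$s\equiv1\pmod{k!\,(Q^2-1)}$. Then $Q>k$ and $s\ge1$. Put $q=Qs$, $h=n-mq$ and
$n'=q+h$. We have
\begin{equation}\label{E:sizes}
ms\le n^{6/7},\qquad 0\le h<m\,k!\,Q^3=O(n^{3/7}),\qquad mn'=n+2kh .
\end{equation}

Split the alphabet into $m$ classes of size $q$ and a set $H$ of size $h$. Begin
with the sequence of Lemma~\ref{lem:classes}. Then, for each class $X$, append a
shortest $k$-radius sequence over $X\cup H$. All pairs are now covered, so
\[
f_k(n)\le mq^2+2kms+mf_k(n').
\]
The same splitting of the alphabet shows that
\[
\binom n2=\binom m2q^2+m\binom{n'}2-(m-1)\binom h2 .
\]
Divide this identity by $k$ and subtract it from the inequality. Since
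$\binom m2=km$ and $m-1=2k$, we find using~\eqref{E:sizes} that
\begin{equation}\label{E:recurrence}
e(n)\le m\,e(n')+2kms+h^2\le m\,e(n')+Cn^{6/7},
\end{equation}
where $C>0$ depends only on $k$.

Let $g(n)=n-n^{6/7}$, which is positive for $n\ge2$. As $n'\ge n/m$ and
$m^{1/7}\ge3^{1/7}>7/6$, we have for large $n$ that
\begin{equation}\label{E:gain}
g(n)-m\,g(n')\ge(m^{1/7}-1)\,n^{6/7}-2kh\ge\tfrac17n^{6/7}.
\end{equation}
Choose $n_0\ge2$ so that \eqref{E:recurrence}, \eqref{E:gain} and $2\le n'<n$ hold
whenever $n>n_0$. Choose $A\ge7C$ so that $e(n)\le Ag(n)$ for $2\le n\le n_0$. For
$n>n_0$, induction gives
\[
e(n)\le Am\,g(n')+Cn^{6/7}\le Ag(n)-(A/7-C)\,n^{6/7}\le Ag(n).
\]
Thus $e(n)\le An$ for all $n\ge2$.
\end{proof}

The order of this error term cannot be lowered. If $2k$ does not divide $n-1$, then
Lemma~\ref{lem:lower} gives $f_k(n)\ge n^2/(2k)=\frac1k\binom n2+n/(2k)$.

\section{Open problems}\label{sec:open}

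Theorem~\ref{thm:linear} leaves the linear term of $f_k(n)$ undetermined. When
$k=1$, Ghosh's formula is within $1$ of the first bound in Lemma~\ref{lem:lower}.

\begin{open}
Is $f_k(n)=n\lceil(n-1)/(2k)\rceil+o(n)$ for every fixed $k$?
\end{open}

We made no attempt to control the dependence on $k$, and rounding modulo $k!$ makes
our implied constants large.

\begin{open}
Can the implied constant in Theorem~\ref{thm:linear} be bounded by a polynomial
in~$k$?
\end{open}

\end{document}
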